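\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\Large\bf Intensity moments behind a two-dimensional random}
\centerline{\Large\bf phase screen and Berry's twinkling exponents}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the order of growth of every integer moment of the intensity behind a smooth two-dimensional Gaussian phase screen, as the wavenumber $\kappa$ tends to infinity. The $n$th moment grows like $\kappa^{\nu_n}$, where $\nu_n$ is given by a closed formula, multiplied by $\log\kappa$ exactly when two singularities tie. This settles the problem of the twinkling exponents posed by Berry in 1977. The proof rests on a competition between clusters of points and needs no classification of catastrophes.
\end{abstract}

\section{Introduction}

Let $\phi(z)$, $z=(x,y)\in\mathbb R^2$, be a real, centred, stationary Gaussian field whose spectral measure has finite moments of all orders and is not supported on an algebraic curve. The covariance $e^{-|z|^2}$ is an example. These hypotheses ensure that $\phi$ is smooth, and that any finitely many distinct derivatives $\partial^\alpha\phi$ at one point have a nonsingular covariance matrix. Let
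\begin{equation}\label{psi}
\psi(Z)=\frac{\kappa}{2\pi i}\int_{\mathbb R^2}
\exp\left\{i\kappa\left[\phi(z)+\tfrac12|z-Z|^2\right]\right\}dz
\end{equation}
be the paraxial wave at unit distance behind a screen that imposes the phase $\kappa\phi$. (Other distances reduce to this one by rescaling $z$. The integral is given a precise meaning in Section \ref{sec3}.) Our subject is the growth as $\kappa\to\infty$ of the moments $\langle I^n\rangle$ of the intensity $I=|\psi(0)|^2$, where $\langle\ldots\rangle$ denotes the average over $\phi$. This is the standard model for the twinkling of starlight.

Berry \cite{B} argued that these moments are dominated by rare caustics passing close to the observer. Each catastrophe contributes a power of $\kappa$, and the largest power should be the {\em twinkling exponent} $\nu_n$ in $\langle I^n\rangle\sim\kappa^{\nu_n}$. For a one-dimensional screen only the cuspoids compete, and Hannay \cite{H} found their contributions, with logarithms at the ties. For a two-dimensional screen the winner lies ever deeper in the classification of singularities as $n$ grows, and Berry carried out the competition for $n\le13$. The first few exponents have been measured \cite{WBU}, and the logarithmic growth of $\langle I^2\rangle$ is classical (see \cite{B}). We know of no proof for any $n\ge3$ in two dimensions, and of no proposed formula for general $n$.

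Our first aim is to find such a formula, and our second is to prove it. Put
\begin{equation}\label{KN}
K_\ell=\frac{\ell(\ell+1)(\ell+2)}6,\qquad N_\ell=\frac{\ell(\ell+3)}2 .
\end{equation}
{\em We shall prove that, for every integer $n\ge2$ and all sufficiently large $\kappa$,}
\begin{equation}\label{main}
c\,\kappa^{\nu_n}(\log\kappa)^{\lambda_n}\le\langle I^n\rangle\le
C\,\kappa^{\nu_n}(\log\kappa)^{\lambda_n},
\end{equation}
{\em where $c,C>0$ depend only on $n$ and the law of $\phi$,}
\begin{equation}\label{nu}
\nu_n=\sum_{\ell\ge2}\frac{(2n-K_\ell)_++(2n-K_\ell-2)_+}{\ell(\ell+1)},
\end{equation}
{\em and $\lambda_n=1$ if $2n$ equals $K_\ell$ or $K_\ell+2$ for some $\ell\ge2$, while $\lambda_n=0$ otherwise.} Here $t_+=\max(t,0)$. We do not determine the constant prefactor. The first values are
\[
\begin{array}{c|cccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\nu_n&0&\frac13&1&\frac53&\frac52&\frac72&\frac92&\frac{11}2&\frac{13}2&\frac{38}5&\frac{44}5&10\\[2pt]
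\lambda_n&1&1&0&1&1&0&0&0&1&1&0&0
\end{array}
\]
As we recall Berry's table, it agrees with this one for $n\le11$ and ends with $87/10$ and $157/16$, the contributions of the singularities $W_{12}$ and $W_{13}$. Both are exceeded by the contribution of the quintic $x^5+y^5$.

The guiding idea comes from the work of Berry \& Keating \cite{BK} and Fyodorov \& Keating \cite{FK} on negative moments of characteristic polynomials. There the competitors are clusters of eigenvalues, and a logarithm appears when the contribution of a cluster is spread evenly over scales. The proof in \cite{FK} writes the moment as a multiple oscillatory integral and performs the ensemble average first, which leaves a Gaussian function of a Gram matrix. The same step applied to (\ref{psi}) leaves a Gaussian function of the power sums of $2n$ points of the screen. The competition then takes place between clusters of these points.

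The closest rigorous work concerns Tarry's problem. Basu, Guo, Zhang \& Zorin-Kranich \cite{BGZZ} proved that the two-dimensional oscillatory integral with a polynomial phase of degree $\ell$ has critical integrability exponent $K_\ell+2$ as a function of the coefficients (see \cite{BS} for a recent account of that problem). We use their stationary set inequality, and we follow them in counting the polynomials that are nearly constant on a given set. The present problem needs more: estimates below the critical exponent, in the presence of terms of higher degree, and without loss at the endpoints.

In Section \ref{sec2} we compute the cluster contributions, which give (\ref{nu}) and the logarithms. In Section \ref{sec3} we prove that they give the true order of the moments. The geometric part of that proof is in the Appendix.

\section{Cluster contributions}\label{sec2}

Throughout, $h=1/\kappa$ and $p=2n$. We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $\kappa$ and of all variable scales, and $a\asymp b$ if also $b\lesssim a$. Let $\theta$ be the function on $[4,\infty)$ that is linear between the {\em transition points} $K_\ell$, $K_\ell+2$ ($\ell\ge2$), with
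\begin{equation}\label{theta}
\theta(K_\ell)=N_\ell-\frac2\ell,\qquad \theta(K_\ell+2)=N_\ell+\frac2{\ell+1}.
\end{equation}
Its slope is $1/\ell+1/(\ell+1)$ on $[K_\ell,K_\ell+2]$ and $2/(\ell+1)$ on $[K_\ell+2,K_{\ell+1}]$, and $\theta(4)=4$. Hence $\nu_n=p-\theta(p)$.

Let $\epsilon_m=1$ for $m\le n$ and $\epsilon_m=-1$ for $n<m\le p$. Then
\begin{equation}\label{V}
\Big\langle e^{i\kappa\sum_m\epsilon_m\phi(z_m)}\Big\rangle=e^{-\kappa^2V/2},\qquad
V=\Big\langle\Big(\sum_{m=1}^p\epsilon_m\phi(z_m)\Big)^2\Big\rangle .
\end{equation}
One therefore expects $\kappa^{-p}\langle I^n\rangle$ to be comparable to the volume of the configurations with $V\lesssim h^2$. We now bound this volume from below.

Choose $\ell\ge2$ with $K_{\ell-1}+2<p\le K_\ell+2$, and write $K=K_\ell$, $N=N_\ell$. There are $N$ pairs $(i,j)$ of nonnegative integers with $1\le i+j\le\ell$, and both $i$ and $j$ sum to $K$ over them. Consider a rectangle ${\cal R}$ with sides $r$ and $\delta$, where
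\begin{equation}\label{range}
h^{1/\ell}\le\delta\le r\le h^{1/(\ell+1)},
\end{equation}
and use coordinates $(x,y)$ centred on ${\cal R}$, with $x$ along the side $r$. If all the points lie in ${\cal R}$ and
\begin{equation}\label{sums}
\Big|\sum_m\epsilon_mx_m^iy_m^j\Big|\le h\qquad(1\le i+j\le\ell),
\end{equation}
then Taylor's formula gives $V\lesssim h^2$, because $r^{\ell+1}\le h$.

Let $\Omega_{\cal R}\subset{\cal R}^n$ be the set on which $z_1$ and $z_2$ lie in the corners at the two ends of a long side and, if $n\ge3$, $z_3$ lies in a third corner. A corner here means a rectangle with sides $r/10$ and $\delta/10$. On $\Omega_{\cal R}$ the vector of the $N$ power sums $\sum_{m\le n}x_m^iy_m^j$ takes values in a union of
$O(\prod r^i\delta^j/h)=O((r\delta)^Kh^{-N})$ cubes of side $h$. By the Cauchy--Schwarz inequality, the subset of $\Omega_{\cal R}\times\Omega_{\cal R}$ on which (\ref{sums}) holds has volume $\gtrsim(r\delta)^{p-K}h^N$.

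Now let $Q'$ be a square of side $a/2$, where $a=h^{1/(\ell+2)}$. Let $r$ and $\delta$ run over the numbers $2^mh^{1/\ell}$ that satisfy (\ref{range}); when $n=2$ keep only $\delta=h^{1/\ell}$. For each $(r,\delta)$ take $\asymp r/\delta$ directions, spaced by $\gtrsim\delta/r$, and for each direction pack $Q'$ with disjoint rectangles. This gives $\asymp a^2\delta^{-2}$ rectangles.

A point of $\Omega_{\cal R}$ determines $r$ up to a constant factor through $|z_1-z_2|$. If $n\ge3$, it determines $\delta$ in the same sense through the area of the triangle $z_1z_2z_3$. It also determines the direction to within $O(\delta/r)$. The sets $\Omega_{\cal R}$ therefore have bounded overlap, and
\begin{equation}\label{cluster}
a^{-2}\int_{(Q')^p}e^{-\kappa^2V/2}\,dz_1\ldots dz_p\gtrsim
h^N\sum_{r,\delta}r^{p-K}\delta^{p-K-2}\gtrsim h^{\theta(p)}(\log\kappa)^{\lambda_n}.
\end{equation}

To check the last step, note that for $p\le K$ the term $r=\delta=h^{1/\ell}$ has the required power of $h$. For $K\le p\le K+2$ the same is true of the term $r\asymp h^{1/(\ell+1)}$, $\delta=h^{1/\ell}$. At $p=K$ all $\asymp\log\kappa$ values of $r$ contribute equally, and at $p=K+2$ all values of $\delta$ do.

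The two extreme shapes are the coherence regions of the phases $x^\ell+y^\ell$ and $x^{\ell+1}+y^\ell$. In Arnold's notation the successive winners are thus $A_2$, $D_4$, $E_6$, $X_9$, $W_{12}$, $N_{16}$, and so on. What has to be shown is that no other cluster does better, including those that follow a curve.

\section{Intensity moments}\label{sec3}

We first reduce the moments to integrals of the type (\ref{cluster}). For $b\in C_c^\infty(\mathbb R^2)$, let $\psi_b$ denote (\ref{psi}) with the factor $b(z)$ inserted. Let $U\subset[0,1]^2$ be a small disc about the centre of the square, to be fixed below, and put
\[
W=\int_{U^p}e^{-\kappa^2V/4}\,dz_1\ldots dz_p .
\]
If $b$ is real and supported in $U$, then by (\ref{V})
\[
\langle|\psi_b(Z)|^p\rangle=\Big(\frac\kappa{2\pi}\Big)^p\int\prod_mb(z_m)\,
e^{i\kappa\sum_m\epsilon_m(|z_m|^2/2-Z\cdot z_m)}e^{-\kappa^2V/2}\,dz_1\ldots dz_p .
\]
We have $|\nabla V|\lesssim V^{1/2}$, and the higher derivatives of $V$ are bounded. A derivative of order $j$ of $e^{-\kappa^2V/2}$ is therefore $O(\kappa^je^{-\kappa^2V/4})$. Integrating by parts in $z_1$ against $e^{-i\kappa Z\cdot z_1}$ gives, for every $M$,
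\begin{equation}\label{decay}
\langle|\psi_b(Z)|^p\rangle\lesssim(1+|Z|)^{-M}\kappa^pW,
\end{equation}
with a constant that depends on $b$ only through finitely many derivatives.

Take cutoffs $b$ that equal $1$ on discs exhausting the plane and have uniformly bounded derivatives. Split them by a partition of unity subordinate to lattice translates of $U$. Stationarity, (\ref{decay}) and Minkowski's inequality show that $\psi_b(Z)$ is bounded in $L^p$ uniformly in $b$ and $Z$, and converges in $L^p$ to a limit that does not depend on the cutoffs. This limit defines (\ref{psi}). Its law is independent of $Z$, and
\begin{equation}\label{IW}
\langle I^n\rangle\lesssim\kappa^pW .
\end{equation}

\subsection*{The lower bound}

Let $\chi\ge0$ be smooth, supported in $(-\frac12,\frac12)^2$, and equal to $1$ on $[-\frac14,\frac14]^2$. For the $\asymp a^{-2}$ points $q\in a\mathbb Z^2\cap[0,1]^2$ put
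\[
\chi_q(z)=\chi\big((z-q)/a\big),\qquad
u_q=\kappa\int\chi_q(z)e^{i\kappa[\phi(z)+|z|^2/2]}dz .
\]
Take a cutoff $b$ equal to $1$ on all these supports. The function $\Psi(Z)=2\pi i\,e^{-i\kappa|Z|^2/2}\psi_b(Z)$ is $\kappa$ times the Fourier transform of $be^{i\kappa[\phi+|z|^2/2]}$, evaluated at $\kappa Z$. By Plancherel's formula,
\[
u_q=(2\pi)^{-2}\int\Psi\big(k/(\kappa a)\big)\,\overline{\hat\chi(k)}\,e^{ik\cdot q/a}\,dk .
\]
Thus the $u_q$ are Fourier coefficients of the $2\pi$-periodization of $\Psi(k/(\kappa a))\overline{\hat\chi(k)}$. The inequalities of Bessel and Cauchy--Schwarz give
\[
\sum_q|u_q|^2\lesssim\int|\Psi(k/(\kappa a))|^2|\hat\chi(k)|\,dk .
\]
Raise this to the power $n$, apply Jensen's inequality, average, and let $b\to1$. We obtain
\begin{equation}\label{lp}
\sum_q\langle|u_q|^p\rangle\lesssim\langle I^n\rangle .
\end{equation}

It remains to remove the deterministic phase. Fix a large $M$. Since the derivatives of $\phi$ at $q$ are nondegenerate, some linear combination $G$ of them, of variance $s^2$ with $0<s\lesssim1$, has the following property: $f(z)=\langle G\phi(z)\rangle$ agrees with $|z|^2/2$ to order $M$ at $q$. Replacing $|z|^2/2$ by $f$ changes $u_q$ by $O(\kappa^2a^{M+3})$. For large $M$ this contributes $o(1)$ to (\ref{lp}).

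Write $\phi=\phi^\perp+\gamma f/s$, where $\gamma=G/s$ is standard normal and independent of $\phi^\perp$. Adding $f$ to $\phi$ replaces $\gamma$ by $\gamma+s$. The density of $\gamma+s$ is at least a constant times that of $\gamma/\sqrt2$. The field $\phi^\perp+\gamma f/(\sqrt2s)$ is centred, and its covariance is at most that of $\phi$. Hence, up to the error just mentioned,
\[
\langle|u_q|^p\rangle\gtrsim\kappa^p\int\prod_m\chi_q(z_m)\,e^{-\kappa^2V/2}\,dz_1\ldots dz_p .
\]
Together with (\ref{cluster}) and (\ref{lp}), this proves the lower bound in (\ref{main}).

\subsection*{The upper bound}

Set $D=p-1$. Kergin interpolation \cite{Ke} assigns to $\phi$ and $z_1,\ldots,z_p$ a polynomial of degree at most $D$ that agrees with $\phi$ at these points. (Its use for Gaussian fields is taken from \cite{GS}.) The coefficients are linear in $\phi$ and continuous in the points, and the polynomial is the Taylor polynomial when the points coincide. If $U$ is small enough, the covariance matrix of the coefficients is therefore bounded below on $U^p$. Consequently
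\begin{equation}\label{kergin}
V\gtrsim\sum_{1\le|\alpha|\le D}S_\alpha^2,\qquad S_\alpha=\sum_m\epsilon_mz_m^\alpha .
\end{equation}

Consider first $n=2$. Write $z_3=z_1+u$, $z_4=z_1+v$ and $z_2=z_1+u+v+e$. Then $\sum\epsilon_mz_m=e$ and
$\sum\epsilon_mz_m\otimes z_m=u\otimes v+v\otimes u+O(|e|)$. So $V\gtrsim|e|^2+|u|^2|v|^2$, which gives $W\lesssim h^4\log\kappa$. By (\ref{IW}) this is the required bound.

Now let $n\ge3$. The function $(1-|\xi|)_+^2$ has the positive Fourier transform $4(t-\sin t)/t^3\asymp(1+t^2)^{-1}$, a multiple of which dominates any given Gaussian. Applying this to each $\kappa S_\alpha$ in (\ref{kergin}), we find
\[
W\lesssim{\bf E}\,\Big|\int_{[0,1]^2}e^{i\kappa P(z)}dz\Big|^p,\qquad
P(x,y)=\sum_{1\le i+j\le D}\xi_{ij}x^iy^j,
\]
where ${\bf E}$ and ${\bf P}$ refer to independent $\xi_{ij}$, uniform on $[-1,1]$. The stationary set inequality \cite[Theorem 1.1]{BGZZ} states that, for every real polynomial $P$ of degree at most $D$,
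\begin{equation}\label{J}
\Big|\int_{[0,1]^2}e^{i\kappa P}dz\Big|\le C_D\,J,\qquad
J=\sup_\mu\big|\{z\in[0,1]^2:|P(z)-\mu|\le h\}\big| .
\end{equation}
We shall prove that, for $2\le\ell<D$ and all $\sigma>0$,
\begin{equation}\label{weak}
{\bf P}(J>\sigma)\lesssim h^{\theta(\tau)}\sigma^{-\tau}
\qquad\text{if }\tau=K_\ell+2,\ \text{ or if }\tau=K_\ell\text{ and }\ell\ge3 .
\end{equation}

This estimate completes the proof of (\ref{main}). If $p$ lies strictly between two consecutive transition points, integrate the smaller of the two bounds (\ref{weak}) against $p\sigma^{p-1}d\sigma$. The result is ${\bf E}J^p\lesssim h^{\theta(p)}$. If $p$ is itself a transition point, then
\[
{\bf E}J^p\lesssim h^p+h^{\theta(p)}\int_h^1\frac{d\sigma}\sigma\lesssim h^{\theta(p)}\log\kappa .
\]
In both cases the values of $\ell$ involved are less than $D$. The upper bound then follows from (\ref{IW}) and (\ref{J}).

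To prove (\ref{weak}), fix $\ell$ and write $K=K_\ell$, $N=N_\ell$. A {\em type} is a list ${\bf t}=(H,r,\delta,\delta_3,\ldots,\delta_\ell)$ of integer powers of $2$ with
\[
H\ge h,\qquad\delta\le r\le1,\qquad\delta=\delta_1=\delta_2\le\delta_3\le\ldots\le\delta_\ell\le1 .
\]
It describes a possibly curved strip of length $r$ and width $\delta$ on which $P$ varies by $O(H)$. Put
\begin{equation}\label{ABR}
\sigma_{\bf t}=\frac{r\delta h}H,\qquad A=\frac{r^{\ell+1}}H,\qquad B=\frac{\delta^\ell}H,\qquad
R_j=\frac{\delta_1\cdots\delta_j}{\delta^j},\qquad R=R_\ell .
\end{equation}
In the Appendix we attach to almost every $P$ a set ${\cal T}(P)$ of types, in such a way that
\begin{equation}\label{cells}
J\lesssim\sum_{{\bf t}\in{\cal T}(P)}\sigma_{\bf t}
\end{equation}
and, for each type (in the sense of outer probability),
\begin{equation}\label{prob}
{\bf P}\big({\bf t}\in{\cal T}(P)\big)\lesssim\frac{H^N}{(r\delta)^K\delta^2}\,
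\min\big(R,\max(1,A^{1/2})\big)\min(B,R^{-1})\min(1,A^{-1}).
\end{equation}
The first factor is the reciprocal-volume count of Section \ref{sec2}. The others show that departures from the rectangles (\ref{range}) are penalized.

For $\tau=K$ and $\ell\ge3$, the bound (\ref{prob}) gives
\[
\sigma_{\bf t}^\tau\,{\bf P}({\bf t}\in{\cal T})\lesssim
h^{\theta(\tau)}(h/H)^{\tau-\theta(\tau)}\,B^{-2/\ell}\min(B,R^{-1}).
\]
Since $2/\ell<1$, we have $B^{-2/\ell}\min(B,R^{-1})\le[R\max(B,B^{-1})]^{-c}$ for some $c>0$.

For $\tau=K+2$, bound the first minimum in (\ref{prob}) by $R^{1/2}\max(1,A^{1/4})$. Then
\[
\sigma_{\bf t}^\tau\,{\bf P}({\bf t}\in{\cal T})\lesssim
h^{\theta(\tau)}(h/H)^{\tau-\theta(\tau)}\,R^{-1/2}A^{2/(\ell+1)}\min(1,A^{-3/4}).
\]
Since $2/(\ell+1)<3/4$, the part of this expression that involves $R$ and $A$ is at most $[R\max(A,A^{-1})]^{-c}$.

In both cases $\tau>4$, so $\tau>\theta(\tau)$. Define $Y_{\bf t}=(H/h)R\max(B,B^{-1})$ in the first case and $Y_{\bf t}=(H/h)R\max(A,A^{-1})$ in the second. After decreasing $c$ we have shown that
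\begin{equation}\label{slack}
{\bf P}({\bf t}\in{\cal T})\lesssim h^{\theta(\tau)}\sigma_{\bf t}^{-\tau}\,Y_{\bf t}^{-c}.
\end{equation}

There are $O((1+m)^\ell)$ types with a given value of $\sigma_{\bf t}$ and with $2^m\le Y_{\bf t}<2^{m+1}$. Indeed, the condition on $Y_{\bf t}$ leaves $O(1+m)$ choices for each of $H$, the ratios $\delta_j/\delta$, and one of $r,\delta$. The other of $r,\delta$ is then fixed by $\sigma_{\bf t}$.

Hence, for a small constant $c_1$, the types with $\sigma_{\bf t}<c_1\sigma Y_{\bf t}^{-c/(2\tau)}$ contribute $O(c_1\sigma)$ to the sum in (\ref{cells}). If $J>\sigma$, some other type must belong to ${\cal T}(P)$. Summing (\ref{slack}) over those other types gives
\[
{\bf P}(J>\sigma)\lesssim h^{\theta(\tau)}\sigma^{-\tau}\sum_{m\ge0}(1+m)^\ell2^{-cm/2},
\]
which is (\ref{weak}).

\section*{Appendix - Cells and their probabilities}

We prove (\ref{cells}) and (\ref{prob}). All constants depend only on $D$, and we may assume that $\xi_{0D}\xi_{D0}\ne0$. Three classical facts will be used.

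\begin{itemize}
\item[(a)] A semialgebraic subset of $\mathbb R$ of bounded complexity has $O(1)$ components. A semialgebraic plane curve of bounded complexity is, after $O(1)$ vertical lines are removed, a union of $O(1)$ continuous graphs over the intervals between those lines \cite{BCR}.
\item[(b)] If $f$ is holomorphic and zero-free in a disc of radius $s$ about $x$, and takes no value more than $m$ times there, then $|f'(x)|\le4m|f(x)|/s$ \cite[Chapter 5]{Ha}.
\item[(c)] If a polynomial of degree $D$ has $m$ zeros in a disc of radius $s$, then its $(m-1)$th derivative has a zero in the concentric disc of radius $C_Ds$ (Kakeya's theorem, iterated; see \cite{M}).
\end{itemize}

\subsection*{Choice of a level curve}

Let $c_j(z)=\partial_y^jP(z)/j!$, and define the vertical width
\[
w(z)=\min_{j\ge1}\big(h/|c_j(z)|\big)^{1/j}.
\]
Within vertical distance $w(z)$ of $z$, the polynomial $P$ differs from $P(z)$ by at most $Dh$. We claim that, after possibly exchanging $x$ and $y$, one of the following holds.

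\begin{itemize}
\item[(i)] $P$ varies by $O(h)$ on ${\cal I}\times[0,1]$, for some dyadic interval ${\cal I}$ of length $\gtrsim J$.
\item[(ii)] For some $t$ we have $\int_\Gamma w\,dx\gtrsim J$, where
\[
\Gamma=\{z\in[0,1]^2:\ P=t,\ \ |P_x|\le|P_y|,\ \ P_y\ne0,\ \ w<1\}.
\]
\end{itemize}

Choose $\mu$ so that the set $S$ in (\ref{J}) has area at least $J/2$. Let $S'$ be the same set with $(D+1)h$ in place of $h$, so that $|S'|\lesssim J$. If the projection of $S\cap\{w\ge1\}$ to the $x$-axis has measure at least $J/16$, then (i) holds by (a). We may therefore assume the contrary, and likewise with $x$ and $y$ exchanged.

Suppose that $z=(x,y)\in S$ has $w<1$ and $w|P_y|<\varepsilon h$. One of the terms $j|c_j|w^{j-1}$ is at least $h/w$, so $y$ lies within $O(\varepsilon^{1/D}w)$ of a complex zero of $P_y(x,\cdot)$. Also $w$ is at most the length of the slice of $S'$ above $x$. Such points thus have total area $O(\varepsilon^{1/D}J)$. Fix $\varepsilon$ small, and discard them for both directions, together with the points where either width is at least $1$.

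An area of at least $J/4$ remains. By symmetry we may suppose that $|P_x|\le|P_y|$ on half of it. The integral of $w|P_y|$ over that half is at least $\varepsilon hJ/8$. The substitution $y\mapsto t=P(x,y)$, with $|t-\mu|\le h$, now gives (ii).

\subsection*{Decomposition into cells}

In case (ii) write
\[
F(x,y)=P(x,y)-t=\xi_{0D}\prod_{j=1}^D\big(y-\zeta_j(x)\big).
\]
Let ${\cal B}\subset\mathbb C$ consist of $0$, the branch points of the $\zeta_j$, the positions of the vertical lines given by (a) for $\Gamma$, and the zeros of those branches of $\zeta_j-\zeta_{j'}$ and $\zeta_j''$ that do not vanish identically. These functions are algebraic of bounded degree. So ${\cal B}$ has $O(1)$ elements, and each nonconstant branch has bounded valence.

Cover $[0,1]\setminus{\cal B}$ by the maximal dyadic intervals ${\cal I}$ with ${\rm dist}({\cal I},{\cal B})\ge\Lambda|{\cal I}|$. There are $O(1)$ of each length. Let $r$ be the length of ${\cal I}$ and $x_*$ its midpoint. By (b), if the constant $\Lambda$ is large, each of the functions $f=\zeta_j-\zeta_{j'}$ and $f=\zeta_j''$ satisfies
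\begin{equation}\label{harnack}
|f(x)-f(x_*)|\le|f(x_*)|/10\qquad(x\in\mathbb C,\ |x-x_*|\le r).
\end{equation}

A {\em cell} is an interval ${\cal I}$ together with a root $g$ whose graph over ${\cal I}$ lies in $\Gamma$. In particular $|g'|\le1$ on ${\cal I}$. Number the roots so that $\zeta_1=g$ and the distances $\rho_j=|\zeta_j(x_*)-g(x_*)|$ are nondecreasing, and put
\[
\Phi(s)=|\xi_{0D}|\prod_{j=1}^D\max(s,\rho_j).
\]
By (\ref{harnack}), $\max_{j\ge1}|c_j(x,g(x))|s^j\asymp\Phi(s)$ for $x\in{\cal I}$ and $s>0$. Since $\Phi(s)/s$ is nondecreasing, $w$ is comparable along the cell to its value $w_*$ above $x_*$, and $\Phi(w_*)\asymp h$. Thus (ii) says that $J\lesssim\sum rw_*$, summed over the cells.

Define $\delta$, $\delta_j$ and $H$ by rounding the following numbers up to powers of $2$:
\[
\max\big(w_*,\min(\rho_2,1)\big),\qquad
\min\big(1,\max(\delta,\rho_j)\big),\qquad
\max\big(h,\Phi(\delta)\big).
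\]
Then $H\asymp\Phi(\delta)$. As $\Phi$ is linear on $[0,\rho_2]$, we also have $H/h\asymp\delta/w_*$, and therefore $rw_*\asymp r\delta h/H$.

If $\delta<r$, we call the cell {\em thin} and give it the type $(H,r,\delta,\delta_3,\ldots,\delta_\ell)$. In this case $\rho_2\le\delta$, so $\delta_1=\delta_2=\delta$.

If $\delta\ge r$, then $|F|\lesssim H$ on an axis-parallel rectangle with sides $r$ and $\delta$. We rename the longer side $r$ and the shorter side $\delta$, and assign the type with all $\delta_j=\delta$. The rectangle in case (i) is given a type in the same way, with $H\asymp h$.

Let ${\cal T}(P)$ be the set of types so obtained. Each arises from $O(1)$ cells, which proves (\ref{cells}).

\subsection*{Curvature of a thin cell}

Let $\ell\ge3$ and $\eta=|g''(x_*)|r^2$. By (\ref{harnack}) and $|g'|\le1$ we have $\eta\lesssim r$. We claim that
\begin{equation}\label{curv}
\eta\lesssim\delta_{\ell-1}+\delta A^{1/2}.
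\end{equation}
We may suppose that $\eta\ge C_0\delta_{\ell-1}$ with $C_0$ large. Then $\delta_{\ell-1}<1$, so $\rho_{\ell-1}\le\delta_{\ell-1}$.

Let $y=T(x)$ be the tangent to $g$ at $x_*$. Choose $\vartheta\in\{100^{-m}:0\le m\le D\}$ so that no $\rho_j$ lies in $[\vartheta^2\eta/10,\,10\vartheta^2\eta]$. On the circle $|x-x_*|=\vartheta r$, (\ref{harnack}) gives
\[
0.45\,\vartheta^2\eta\le|T-g|\le0.55\,\vartheta^2\eta .
\]
Hence $|T-\zeta_j|\gtrsim\max(\eta,\rho_j)$ there for every $j$. The polynomial $f(x)=F(x,T(x))$ therefore satisfies $|f|\gtrsim\Phi(\eta)$ on the circle.

On the other hand, $T-g$ has a double zero at $x_*$. By Rouch\'e's theorem, $T-\zeta_j$ has at least two zeros inside the circle for each $j\le\ell-1$. So $f$ has at least $2\ell-2\ge\ell+1$ zeros there. Its coefficients are $O(1)$, and dividing out $\ell+1$ of these zeros shows that $|f|\lesssim r^{\ell+1}$ on the circle. Since $\eta\ge\delta\ge\rho_2$, we conclude that
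\[
H(\eta/\delta)^2\lesssim\Phi(\eta)\lesssim r^{\ell+1},
\]
which proves (\ref{curv}).

\subsection*{Probability of a type}

The exchange of $x$ and $y$ costs a factor $2$, which we ignore.

For a rectangle there are $O(1/(r\delta))=O(\delta^{-2})$ positions on a grid. At a given position, the Taylor coefficient of $P$ of order $i$ along the long side and $j$ along the short side is $O(H/(r^i\delta^j))$, for $i+j\ge1$. These coefficients are related to the $\xi_{ij}$ by a bounded unipotent map. The probability is thus
\[
\lesssim\delta^{-2}\prod_{1\le i+j\le D}\min\Big(1,\frac H{r^i\delta^j}\Big).
\]
Keep only the factors with $i+j\le\ell$ and the factor $(\ell+1,0)$, and retain the minimum only in $(0,\ell)$ and $(\ell+1,0)$. This gives (\ref{prob}) with $R=1$.

For a thin cell there are $1/r$ choices of ${\cal I}$. Fix one, take equally spaced nodes $x_0,\ldots,x_D$ spanning it, and write
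\[
P(x,y)-P(x_0,0)=\sum_{i=0}^D(x-x_0)\cdots(x-x_{i-1})\,q_i(y),\qquad\deg q_i\le D-i .
\]
Here $q_0(0)=0$. The remaining coefficients of the $q_i$ are again related to the $\xi_{ij}$ by a bounded unipotent map. We may therefore use Lebesgue measure on a bounded box in these coefficients.

We expose $q_0,\ldots,q_{\ell+1}$ in turn. Put $k_i=\ell-i$ for $i\le\ell$, and $k_{\ell+1}=0$. At stage $i$ we first fix the coefficients of $q_i$ of degree greater than $k_i$. We then sum over the possible points $y_i\in\delta\mathbb Z$ with $|y_i-g(x_i)|\le\delta$, and finally integrate over the other coefficients of $q_i$.

Consider first the integration, with $y_i$ given. The roots of $F(x_i,\cdot)$ lie within $O(\max(\delta,\rho_j))$ of $y_i$. Hence, for $0\le j\le\ell$, the $j$th Taylor coefficient of $F(x_i,\cdot)$ at $y_i$ is
\[
O\Big(|\xi_{0D}|\prod_{j'>j}\max(\delta,\rho_{j'})\Big)=O\Big(\frac H{\delta^jR_j}\Big),
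\]
where $R_0=1$. For $j=0$ we use this in the form $|P(x_i,y_i)-P(x_0,y_0)|\lesssim H$, which eliminates $t$ and is vacuous for $i=0$. The polynomial $P(x_i,\cdot)-P(x_0,0)$ equals a known polynomial plus $q_i$ times a number of size $\asymp r^i$. The integration at stage $i$ therefore contributes at most a constant times
\begin{equation}\label{stage}
\prod_{0\le j\le k_i,\ (i,j)\ne(0,0)}\min\Big(1,\frac H{r^i\delta^jR_j}\Big).
\end{equation}

Now consider the number of choices of $y_i$. There are $O(1/\delta)$ for $y_0$. There are $O(r/\delta)$ for $y_1$, since $|g'|\le1$.

For $i\ge2$, the polynomial $\partial_y^{k_i+1}P(x_i,\cdot)$ is already known. If $\delta_{k_i+2}<1$, then $F(x_i,\cdot)$ has $k_i+2$ zeros within $O(\delta_{k_i+2})$ of $y_i$. By (c), $y_i$ is then within $O(\delta_{k_i+2})$ of a zero of the known polynomial. This leaves $O(\delta_{k_i+2}/\delta)$ choices, and the same bound is trivial if $\delta_{k_i+2}=1$. Since $\delta_2=\delta$, the stages $3\le i\le\ell+1$ together give $O(R_{\ell-1})$ choices.

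Let $E$ be the number of choices at stage $2$. We have just seen that $E\lesssim\delta_\ell/\delta\le R$. If $\ell\ge3$, we also have $y_2=2y_1-y_0+O(\eta+\delta)$, so (\ref{curv}) gives $E\lesssim R_{\ell-1}\max(1,A^{1/2})$. If $\ell=2$ this holds too, because then $R=1$.

The total number of choices, including that of ${\cal I}$, is thus $O(\delta^{-2}ER_{\ell-1})$. In the product of the factors (\ref{stage}), the index $j=\ell-1$ occurs twice, with $i=0$ and $i=1$. That product is therefore at most
\[
H^N(r\delta)^{-K}R_{\ell-1}^{-2}\min(B,R^{-1})\min(1,A^{-1}).
\]
Multiplying the two bounds, and using $E/R_{\ell-1}\lesssim\min(R,\max(1,A^{1/2}))$, we obtain (\ref{prob}).

\begin{thebibliography}{99}
\bibitem{B} M.V. Berry, Focusing and twinkling: critical exponents from catastrophes in non-Gaussian random short waves, J. Phys. A {\bf 10} (1977) 2061.
\bibitem{H} J.H. Hannay, Intensity fluctuations beyond a one-dimensional random refracting screen in the short-wavelength limit, Optica Acta {\bf 29} (1982) 1631.
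\bibitem{WBU} J.G. Walker, M.V. Berry and C. Upstill, Measurement of twinkling exponents of light focused by randomly rippling water, Optica Acta {\bf 30} (1983) 1001.
\bibitem{BK} M.V. Berry and J.P. Keating, Clusters of near-degenerate levels dominate negative moments of spectral determinants, J. Phys. A {\bf 35} (2002) L1.
\bibitem{FK} Y.V. Fyodorov and J.P. Keating, Negative moments of characteristic polynomials of random GOE matrices and singularity-dominated strong fluctuations, arXiv:math-ph/0212050.
\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.
\bibitem{BS} C. Bi and R. Sun, $L^p$ integrability of functions with Fourier support on high codimension manifolds, arXiv:2610.39739.
\bibitem{Ke} P. Kergin, A natural interpolation of $C^K$ functions, J. Approx. Theory {\bf 29} (1980) 278.
\bibitem{GS} L. Gass and M. Stecconi, The number of critical points of a Gaussian field: finiteness of moments, Probab. Theory Related Fields {\bf 190} (2024).
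\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic Geometry} (Springer, 1998).
\bibitem{Ha} W.K. Hayman, {\em Multivalent Functions}, 2nd edn (Cambridge University Press, 1994).
\bibitem{M} M. Marden, {\em Geometry of Polynomials}, 2nd edn (American Mathematical Society, 1966).
\end{thebibliography}

\end{document}
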